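\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ueta}{\underline{\eta}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hur}{Hur}

\begin{document}
\title{The TQFT of Admissible Covers without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavalieri arranged equivariant intersection numbers on moduli spaces of
admissible covers into a weighted TQFT. He computed its Calabi--Yau caps
using three localizations, the ELSV formula and a Hodge integral of Faber
and Pandharipande. We give a short proof that uses none of these. By Serre
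duality, the anti-diagonal invariants of level $(k,-k)$ are Hurwitz
numbers. The cylinder of level $(1,-1)$ carries one cap to the other, and
this symmetry determines both. The closed anti-diagonal formula and the
basic pair of pants series follow.
\end{abstract}

\section*{Introduction}

Let $X$ be a pointed curve of genus $g$, with line bundles $L_1,L_2$ of
degrees $k_1,k_2$. In \cite{C2}, Cavalieri integrates the equivariant Euler
class of $-R^\bullet\pi_*f^*(L_1\oplus L_2)$ over the spaces of degree $d$
admissible covers of $X$, with profiles $\ueta$ over the marked points. The
integrals form a series $A_d(g|k_1,k_2)_{\ueta}$ in a variable $u$, which
depends on two equivariant parameters $s_1,s_2$. The following result
describes the structure of these series.

\begin{theorem}\label{tqft}
The series $A_d(g|k_1,k_2)_{\ueta}$ are the structure coefficients of a
two-level, semisimple, weighted TQFT $\mathcal U$.
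\end{theorem}

The central computation of \cite{C2}, and our main concern, is that of the
Calabi--Yau caps. These are the generators that change the level.

\begin{theorem}\label{cap}
For every $d\ge1$ and every partition $\eta$ of $d$,
\[
A_d(0|0,-1)_\eta=(-1)^{d-\ell(\eta)}\,
\frac{\bigl(2\sin\frac u2\bigr)^d}
{s_1^{\ell(\eta)}\,\z(\eta)\prod_j2\sin\frac{\eta_ju}{2}} .
\]
The cap $A_d(0|-1,0)_\eta$ is given by the same formula with $s_2$ in place
of $s_1$.
\end{theorem}

The proof in \cite{C2} localizes twice on spaces of admissible covers to
obtain a recursion in $d$, starting from the cases in \cite{C1}. It then
checks that the formula solves the recursion by a virtual localization on
stable maps, evaluated with the ELSV formula \cite{ELSV} and the series for
$\int\lambda_h\psi^{2h-2}$ from \cite{FP}. Related integrals are treated in
\cite{C3,BCT}, again by localization. Another possible route is to transfer
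the Gromov--Witten cap of Bryan and Pandharipande \cite{BP} through the
wall-crossing formulas of \cite{N,NS}, which rest on localization on a
master space. Linear Hodge classes on admissible covers are expressed by
Riemann--Roch in \cite{LMN}, which gives an algorithm for individual
integrals.

Our proof has three steps.
\begin{enumerate}
\item For $s_1=-s_2$ and level $(k,-k)$, the integrand is a scalar times
the exponential of the branch divisor. So these invariants are Hurwitz
numbers.
\item By a dimension count, the two caps differ only by signs when
$s_1=-s_2$. They also differ by a cylinder of level $(1,-1)$.
\item Comparing the two descriptions gives a first order difference
equation, whose solution is Theorem~\ref{cap}.
\end{enumerate}
No localization, virtual class or known Hodge integral is used, and the
formula need not be guessed in advance.

Several ingredients are borrowed. The TQFT formalism, the degeneration
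argument for Theorem~\ref{tqft} and the dimension counts come from
\cite{BP,C2}. We include them so that no result of \cite{C2} is assumed.
Step 1 is Mumford's Riemann--Roch calculation \cite{Mu} twisted by a line
bundle, in the spirit of \cite{CG}, combined with the branch divisor of
\cite{FnP}. The operator in step 2 is the change of framing, familiar from
the topological vertex \cite{AKMV} and from the proofs of the
Mari\~no--Vafa formula \cite{LLZ,OP}. In \cite{BP,C2} its value is deduced
from the caps. Our contribution is to compute it first, directly, and to
observe that it determines the caps.

Sections~\ref{adm} and~\ref{formal} give background. Theorem~\ref{tqft} is
proved in section~\ref{construction} and Theorem~\ref{cap} in
section~\ref{compute}. Section~\ref{special}, which is not needed for
either, recovers the two other evaluations of \cite{C2}: the anti-diagonal
formula (Theorem~\ref{anti}) and the pair of pants series
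(Theorem~\ref{pants}). Notation for partitions is in the appendix.

\section{Admissible Covers}\label{adm}

We work over $\CC$, with rational Chow groups. Let $(X,p_1,\dots,p_r)$ be a
smooth projective pointed curve of genus $g$, and let
$\ueta=(\eta^1,\dots,\eta^r)$ be partitions of $d$. Write
$M_b=M_b(X,\ueta)$ for the Abramovich--Corti--Vistoli stack of possibly
disconnected admissible covers of degree $d$ of the fixed curve $X$, with
profile $\eta^a$ over $p_a$ and $b$ further \emph{labelled} simple branch
points. The target acquires rational trees when special points collide.
Contracting these trees gives maps
\[
M_b\xleftarrow{\ \pi\ }\mathcal C\xrightarrow{\ f\ }X,
\qquad q_1,\dots,q_b:M_b\to X,
\]
where $\mathcal C$ is the universal source curve and $q_j$ is the $j$-th
simple branch point. The genus $h=1-\chi(\OO_C)$ of the source satisfies
\begin{equation}\label{RH}
2h-2=d(2g-2)+\sum_a\bigl(d-\ell(\eta^a)\bigr)+b .
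\end{equation}

We use the following foundations, from \cite[\S4]{HM} and
\cite[\S\S3--4]{ACV}. Parts (a) and (b) come from the smoothness of the
stack of covers and its flatness and quasi-finiteness over the moduli of
pointed targets.

\begin{fact}\label{found}
\begin{enumerate}
\item[(a)] $M_b$ is a smooth proper Deligne--Mumford stack of dimension
$b$, in which covers with smooth source are dense.
\item[(b)] For a family of pointed nodal targets over a smooth curve, the
stacks $M_b$ form a proper flat family. In every fibre, the covers whose
target has no added component are dense.
\item[(c)] The total space in (b) normalizes the Harris--Mumford stack.
Suppose the targets have a single node, with local equation $xy=t$, where
$t$ is a coordinate on the base. Near a cover of the nodal target with no
added component and profile $\nu$ over the node, the Harris--Mumford stack
is the product of a smooth germ with the curve
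$t=t_1^{\nu_1}=\dots=t_{\ell(\nu)}^{\nu_{\ell(\nu)}}$.
\end{enumerate}
\end{fact}

For a line bundle $L$ of degree $k$ on $X$, put $E_L=-R^\bullet\pi_*f^*L$.
This K-theory class has rank $h-1-dk$. The equivariant Euler class of a
class $E$ with weight $s$ is
\begin{equation}\label{euler}
e_s(E)=\sum_js^{\rk E-j}c_j(E)
=s^{\rk E}\exp\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\frac{\ch_j(E)}{s^j}.
\end{equation}
It is multiplicative, and $e_{-s}(E)=(-1)^{\rk E}e_s(E^\vee)$. We set
\[
I_b(X,\ueta)=\int_{M_b(X,\ueta)}e_{s_1}(E_{L_1})\,e_{s_2}(E_{L_2}).
\]

\begin{lemma}\label{open}
Let $N$ be a proper reduced Deligne--Mumford stack of pure dimension. Suppose
it carries a family of maps from nodal curves to a projective curve,
nonconstant on each connected component. Then
$\int_Ne_{s_1}(E_{L_1})e_{s_2}(E_{L_2})$ depends only on the restriction of
the family to a dense open substack of $N$.
\end{lemma}

\begin{proof}
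Stabilization contracts rational trees on which $f$ is constant, so it does
not change $E_L$. The integrand is therefore pulled back from the stack of
stable maps. The push-forward of $[N]$ to that stack is determined by any
dense open substack.
\end{proof}

In particular, integrals over disconnected covers are products of integrals
over connected ones, with the usual symmetry factors. Also, a marked point
with trivial profile may be forgotten.

\subsection{Admissible Covers of a Nodal Curve}

\begin{lemma}\label{glue}
Let $(X,L_1,L_2)$ degenerate, with smooth total space, to a pointed curve
$X_0$ with one node. Let $\widetilde X$ be the normalization of $X_0$,
possibly disconnected, with the two preimages of the node marked. Then
\[
I_b(X,\ueta)=\sum_{\nu\vdash d}\z(\nu)(s_1s_2)^{\ell(\nu)}\,
I_b(\widetilde X,(\ueta,\nu,\nu)).
\]
\end{lemma}

\begin{proof}
By Fact~\ref{found}(b) we may integrate over the fibre $t=0$. A general
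point of this fibre is a cover of $\widetilde X$, with the same profile
$\nu$ at the two new markings, together with one of the $|\Aut\nu|$
matchings of the two fibres that preserve ramification. By
Fact~\ref{found}(c), the corresponding component of the Harris--Mumford
fibre has multiplicity $\prod_j\nu_j$. Together these give the factor
$\z(\nu)$.

By Lemma~\ref{open} we may compactify this locus by the finite \'etale
cover of $M_b(\widetilde X,(\ueta,\nu,\nu))$ that records the matching. The
normalization sequence of the source shows that gluing adds to $E_L$ one
copy of the fibre of $L$ at the node of $X_0$ for each of the $\ell(\nu)$
glued pairs. This bundle is trivial once the pairs are ordered, so it
contributes $(s_1s_2)^{\ell(\nu)}$.
\end{proof}

\section{Topological Quantum Field Theories}\label{formal}

Consider oriented two-dimensional cobordisms in which every connected
component has a level $(k_1,k_2)\in\mathbb Z^2$, with levels adding under
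gluing. A \emph{weighted TQFT} is a tensor functor from these cobordisms to
free modules over a ring \cite[\S4]{BP}. The level $(0,0)$ part makes the
module of a circle a commutative Frobenius algebra. Levels are changed by
multiplying by the caps (discs) of levels $(-1,0)$ and $(0,-1)$, or by
their inverses.

The theory is \emph{semisimple} if this algebra has a basis of orthogonal
idempotents. All its tensors are then diagonal. Let $\theta_\rho^{-1}$ be
the counit of the idempotent indexed by $\rho$, and let
$\mu_\rho,\bar\mu_\rho$ be the eigenvalues of the two caps on it. A closed
surface of genus $g$ then has the value
\begin{equation}\label{closed}
\sum_\rho\theta_\rho^{\,g-1}\mu_\rho^{-k_1}\bar\mu_\rho^{-k_2}.
\end{equation}

\subsection{Hurwitz Numbers}

The degree of $(q_1,\dots,q_b):M_b\to X^b$ is the disconnected Hurwitz
number $\Hur_b(g)_{\ueta}$. Frobenius' formula reads
\begin{equation}\label{frob}
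\Hur_b(g)_{\ueta}=\sum_{\rho\vdash d}
\Bigl(\frac{d!}{\dim\rho}\Bigr)^{2g-2}c(\rho)^b
\prod_a\frac{d!\,\chi_\rho(\eta^a)}{\z(\eta^a)\dim\rho}.
\end{equation}
For $b=0$ these numbers form the TQFT of the centre of $\CC[S_d]$. In it
the class sums $C_\eta$ have pairing $\delta_{\eta\nu}/\z(\eta)$, the
element $C_\eta$ has eigenvalues
$d!\,\chi_\rho(\eta)/(\z(\eta)\dim\rho)$, and
$\theta_\rho=(d!/\dim\rho)^2$.

\section{Construction of the Theory}\label{construction}

\subsection{The Invariants and the Functor $\mathcal U$}

Pointed curves with two line bundles of given degrees vary in a connected
family. By Fact~\ref{found}(b), the series
\[
A_d(g|k_1,k_2)_{\ueta}=\sum_{b\ge0}\frac{u^b}{b!}\,I_b(X,\ueta)
\]
therefore depends only on the data in its name. Dividing by $b!$ removes
the labels, so these are the series of \cite{C2}. Their coefficients are
Laurent polynomials in $s_1,s_2$, and their constant terms are
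\begin{equation}\label{const}
s_1^{h-1-dk_1}s_2^{h-1-dk_2}\Hur_0(g)_{\ueta}.
\end{equation}

Let $R=\CC(s_1,s_2)[[u]]$. The functor $\mathcal U$ sends a circle to
$\mathcal H=\bigoplus_{\eta\vdash d}R\,\mathrm e_\eta$. It sends a connected
cobordism to the tensor with coefficients $A_d(g|k_1,k_2)_{\ueta}$, with a
factor $\z(\nu)(s_1s_2)^{\ell(\nu)}$ for each outgoing index $\nu$.

As in \cite{BP}, semisimplicity is understood after extending scalars. We
adjoin only $\kappa=\sqrt{s_1s_2}$. This cannot be avoided, since for $d=2$
one has $\mathrm e_{(2)}^2\equiv s_1s_2$ modulo $u$.

\subsection{Proof of Theorem \ref{tqft}}

\paragraph{Gluing.} Every composition is a sequence of gluings along one
circle. Each such gluing is Lemma~\ref{glue}, for a separating or a
nonseparating node. Line bundles with the required degrees on the
components of $X_0$ are obtained from sections through its smooth locus. In
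the separating case the labels are distributed between the two components,
so the series multiply.

\paragraph{Identity.} The cylinder of level $(0,0)$ is idempotent, by
gluing. By \eqref{const} it is the identity modulo $u$, so it is
invertible. Hence it is the identity.

\paragraph{Semisimplicity.} By \eqref{RH} and \eqref{const}, the map
$\mathrm e_\eta\mapsto\kappa^{d-\ell(\eta)}C_\eta$ identifies the algebra
$\mathcal H/u\mathcal H$, with $\kappa$ adjoined, with the centre of the
group algebra of $S_d$. This has a basis of orthogonal idempotents, which
lifts to $R[\kappa]$ by Hensel's lemma.\qed

\section{Computing the Theory}\label{compute}

From now on $i=\sqrt{-1}$ and $Q=e^{iu}$.

\subsection{The Levels $(k,-k)$}

Fix a point $p\in X$. Let $L=\OO(kp)$ and $H=\sum_{j=1}^bq_j^*[p]$.

\begin{lemma}\label{key}
On $M_b(X,\ueta)$ we have
$\ch\bigl(E_L+E_{L^{-1}}^\vee\bigr)=2h-2+kH$.
\end{lemma}

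\begin{proof}
Let $\omega$ be the relative dualizing sheaf of $\pi$, and $K=c_1(\omega)$.
Serre duality gives
\[
E_L+E_{L^{-1}}^\vee=R^\bullet\pi_*\bigl((\omega-\OO)\otimes f^*L\bigr).
\]
We apply Grothendieck--Riemann--Roch to the l.c.i.\ morphism $\pi$
\cite[\S18.3]{Fu}. Away from the nodes $\Omega_\pi=\omega$, so
$\td_\pi$ differs from $K/(e^K-1)$ by a class supported on the nodes. The
residue trivializes $\omega^{2}$ there, so $K$ kills that class. Thus
$(e^K-1)\td_\pi=K$. Since $\ch f^*L=1+kf^*[p]$, we obtain
\[
\ch\bigl(E_L+E_{L^{-1}}^\vee\bigr)
=\pi_*\bigl(K(1+kf^*[p])\bigr)=2h-2+k\,\pi_*\bigl(K\cdot f^*[p]\bigr).
\]

It remains to identify the last class. Let
$F=(\pi,f):\mathcal C\to M_b\times X$. The differential $df$ is a section
of $\omega\otimes f^*\omega_X^{-1}$. Over the smooth covers, its zero
divisor is the ramification divisor. Any other component of the zero
divisor lies over a divisor of $M_b$. It is swept out by curves on which
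$f$ is constant, so $F_*$ kills it. Hence $F_*K$ is the sum of the graphs
of the $q_j$ and of a divisor class pulled back from $X$. Intersecting with
$M_b\times\{p\}$ and pushing forward to $M_b$ gives
$\pi_*(K\cdot f^*[p])=H$.
\end{proof}

By \eqref{euler} and Lemma~\ref{key},
\[
e_s(E_L)\,e_{-s}(E_{L^{-1}})=(-1)^{h-1+dk}s^{2h-2}\,e^{kH/s}.
\]
As $(q_j^*[p])^2=0$, we have $\int H^b=b!\,\Hur_b(g)_{\ueta}$. At
$(s_1,s_2)=(i,-i)$, where $s_1s_2=1$, it follows that
\begin{equation}\label{level}
A_d(g|k,-k)_{\ueta}
=(-1)^{dk}\sum_{b\ge0}\frac{(-iku)^b}{b!}\Hur_b(g)_{\ueta}.
\end{equation}
In particular, by \eqref{frob},
\begin{equation}\label{cyl}
A_d(0|1,-1)_{\eta,\nu}=(-1)^d\sum_{\rho\vdash d}Q^{-c(\rho)}\,
\frac{\chi_\rho(\eta)\chi_\rho(\nu)}{\z(\eta)\z(\nu)} .
\end{equation}

\subsection{The Calabi--Yau Cap}

\begin{lemma}\label{shape}
There are series $a_n\in\mathbb Q[[u]]$, independent of $s_1,s_2$ and with
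$a_1=1$, such that for all $d$ and $\eta\vdash d$
\[
A_d(0|0,-1)_\eta=\frac1{\z(\eta)}\prod_j\frac{a_{\eta_j}}{s_1},
\qquad
A_d(0|-1,0)_\eta=\frac1{\z(\eta)}\prod_j\frac{a_{\eta_j}}{s_2}.
\]
\end{lemma}

\begin{proof}
Consider connected covers of $\PP$ of degree $n$ and genus $h$, with
profile $\alpha$ over $\infty$. Their moduli space has dimension
$2h-2+n+\ell(\alpha)$. On it $E_\OO=\mathbb E^\vee-\OO$, where $\mathbb E$
is the Hodge bundle. Also $E_{\OO(-1)}$ is a vector bundle of rank $h+n-1$,
because $f^*\OO(-1)$ has no sections on any fibre. So the integrand
$s_1^{-1}e_{s_1}(\mathbb E^\vee)e_{s_2}(E_{\OO(-1)})$ has no terms above
codimension $2h+n-1$.

The integral therefore vanishes unless $\alpha=(n)$, and in that case it is
a rational number divided by $s_1$. Call the resulting series
$a_n/(ns_1)$. The only cover of degree one is the identity, so $a_1=1$.
Multiplying over components and dividing by $|\Aut\eta|$ gives the first
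formula. Exchanging $L_1$ and $L_2$ gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{cap}}

Since the $a_n$ do not depend on $s_1,s_2$, we may compute them at
$(s_1,s_2)=(i,-i)$. Put $x_n=a_n/i$ and $x_\eta=\prod_jx_{\eta_j}$. The two
caps become $x_\eta/\z(\eta)$ and $(-1)^{\ell(\eta)}x_\eta/\z(\eta)$. Let
\[
\sigma_\rho=\sum_{\eta\vdash d}\chi_\rho(\eta)\frac{x_\eta}{\z(\eta)}
\]
be the Schur function with power sums $x_n$.

\subsubsection*{The symmetry}
Gluing a cylinder to a cap gives
\[
A_d(0|0,-1)_\eta=\sum_\nu A_d(0|1,-1)_{\eta,\nu}\;\z(\nu)\;A_d(0|-1,0)_\nu .
\]
Substitute \eqref{cyl}, multiply by $\chi_\rho(\eta)$ and sum over $\eta$.
By orthogonality of characters and
$\chi_{\rho'}(\nu)=(-1)^{d-\ell(\nu)}\chi_\rho(\nu)$, the result is
$\sigma_\rho=Q^{-c(\rho)}\sigma_{\rho'}$. That is,
\begin{equation}\label{sym}
\sigma_{\rho'}=Q^{c(\rho)}\sigma_\rho\qquad\text{for every partition }\rho .
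\end{equation}

\subsubsection*{The solution}
For $d\ge2$, Pieri's rule gives
\[
x_1\sigma_{(d-1)}=\sigma_{(d)}+\sigma_{(d-1,1)},
\]
and also the same identity with all three partitions transposed. Their
contents are $m$, $m+d-1$ and $m-1$, where $m=\binom{d-1}2$. By
\eqref{sym}, the transposed identity divided by $Q^{m-1}$ is
\[
Q\,x_1\sigma_{(d-1)}=Q^d\sigma_{(d)}+\sigma_{(d-1,1)} .
\]
Subtracting the two identities gives
$(Q^d-1)\sigma_{(d)}=(Q-1)x_1\sigma_{(d-1)}$. This also holds for $d=1$,
with $\sigma_{(0)}=1$. Hence the series
$G(t)=\sum_{d\ge0}\sigma_{(d)}t^d=\exp\sum_{n\ge1}x_nt^n/n$ satisfies
\[
G(Qt)=\bigl(1+(Q-1)x_1t\bigr)\,G(t).
\]
Taking logarithms, we get
\begin{equation}\label{xn}
(Q^n-1)\,x_n=(-1)^{n-1}\bigl((Q-1)x_1\bigr)^n .
\end{equation}
Finally $x_n=a_n/i$, $a_1=1$ and $(Q^n-1)/i=2Q^{n/2}\sin\frac{nu}2$, so
\[
a_n=(-1)^{n-1}\frac{\bigl(2\sin\frac u2\bigr)^n}{2\sin\frac{nu}2}.
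\]
With Lemma~\ref{shape}, this is Theorem~\ref{cap}.\qed

\section{A Specialization of the Theory}\label{special}

\subsection{The Anti-diagonal Action}

Put $\dim_Q\rho=d!\prod_{\Box\in\rho}(1-Q)/(1-Q^{h_\Box})$.

\begin{theorem}\label{anti}
For $s_1=-s_2=s$, the closed invariant $A_d(g|k_1,k_2)$ equals
\[
(-1)^{d(g-1-k_2)}s^{d(2g-2-k_1-k_2)}\sum_{\rho\vdash d}
\Bigl(\frac{d!}{\dim\rho}\Bigr)^{2g-2}
\Bigl(\frac{\dim\rho}{\dim_Q\rho}\Bigr)^{k_1+k_2}
Q^{-k_1n(\rho)-k_2n(\rho')} .
\]
\end{theorem}

\begin{proof}
By \eqref{RH} the invariant is homogeneous of degree $d(2g-2-k_1-k_2)$ in
$s$, so we may take $s=i$. By \eqref{level}, the level $(0,0)$ algebra is
then the centre of the group algebra, with $\mathrm e_\eta=C_\eta$. The cap
of level $(0,-1)$ is the element $\sum_\eta x_\eta C_\eta$. Thus
$\bar\mu_\rho=d!\,\sigma_\rho/\dim\rho$, and likewise
$\mu_\rho=(-1)^d\,d!\,\sigma_{\rho'}/\dim\rho$. Equation \eqref{xn} says
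that $x_n=(-i(1-Q))^n/(1-Q^n)$, so \eqref{principal} yields
\[
\bar\mu_\rho=(-i)^dQ^{n(\rho)}\frac{\dim_Q\rho}{\dim\rho},\qquad
\mu_\rho=i^dQ^{n(\rho')}\frac{\dim_Q\rho}{\dim\rho}.
\]
Insert these in \eqref{closed} and replace $\rho$ by $\rho'$.
\end{proof}

\noindent\textbf{Remark.} The arXiv version of \cite{C2} prints the
exponent of $Q$ with the opposite sign. The sign above is the one that its
eigenvalues give. It yields $A_2(0|-1,0)=1/(2s^2)$, as Theorem~\ref{cap}
requires.

\subsection{The Level $(0,0)$ Pair of Pants}

Let $\tau=(2,1^{d-2})$. The next series is the input from which \cite{C2}
identifies the level $(0,0)$ theory with that of \cite{BP}, by the
reconstruction result in the appendix of \cite{BP}. In \cite{C2} the series
is reduced to a known $\lambda_h\lambda_{h-1}$ integral. We derive it from
Theorem~\ref{anti} instead.

\begin{theorem}\label{pants}
For $d\ge2$ and arbitrary $s_1,s_2$,
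\[
A_d(0|0,0)_{(d),(d),\tau}
=\frac{s_1+s_2}{2s_1s_2}\Bigl(d\cot\frac{du}2-\cot\frac u2\Bigr).
\]
\end{theorem}

\begin{proof}
We compute the genus one invariant $A_d(1|0,0)_\tau$ in two ways.

\emph{By gluing.} On connected covers, the level $(0,0)$ integrand is
$e_{s_1}(\mathbb E^\vee)e_{s_2}(\mathbb E^\vee)/(s_1s_2)$. It has no terms
above codimension $2h$, and its term of codimension $2h-1$ is
$-\frac{s_1+s_2}{s_1s_2}\lambda_h\lambda_{h-1}$. Connected covers of $\PP$
of degree $n$ with profiles $\alpha,\alpha,\tau$ have $2h-3+2\ell(\alpha)$
moduli. They therefore contribute only if $\alpha=(n)$, and then they
contribute $\frac{s_1+s_2}{s_1s_2}P_n$ for some $P_n\in\mathbb Q[[u]]$. Put
$P_1=0$.

In a cover with profiles $\eta,\eta,\tau$, exactly one component ramifies
over the third point. The remaining components contribute a cylinder of
level $(0,0)$, which is the identity. So the distinguished component has
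equal profiles over the first two points, and hence profiles
$(n),(n),\tau$. Let $m_n(\eta)$ be the number of parts of $\eta$ equal to
$n$. Removing one such part divides $\z(\eta)$ by $n\,m_n(\eta)$, so gluing
the first two points gives
\begin{equation}\label{trace}
A_d(1|0,0)_\tau=(s_1+s_2)\sum_{n\le d}N_nP_n,\qquad
N_n=n\sum_{\eta\vdash d}m_n(\eta).
\end{equation}

\emph{By translation.} Let $X$ be an elliptic curve with origin $p$, let
$L=\OO(kp)$, and let $b\ge1$. Translate the first branch point to $p$. This
lets us replace $M_b(X)$ by $X\times M'$, where $M'=M_{b-1}(X,\tau)$. The
universal curve becomes $X\times\mathcal C'$, with $f(y,z)=y+f'(z)$. The
class $E_\OO$ is pulled back from the corresponding class $E'$ on $M'$.
Riemann--Roch gives
\[
\ch E_L=\ch E'+kw,\qquad w=-\pi_*\bigl(f^*[p]\,\td_\pi\bigr).
\]
The divisor $f^{-1}(p)$ projects isomorphically onto $\mathcal C'$. Hence
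$w$ pushes forward to $\ch E'$ on $M'$. By \eqref{euler}, the class
$s_1^{dk}e_{s_1}(E_L)$ is a polynomial in $k$, and its linear coefficient
pushes forward to
\[
e_{s_1}(E')\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\frac{\ch_{j-1}(E')}{s_1^j}
=\frac{\partial}{\partial s_1}e_{s_1}(E').
\]
Multiply by $e_{s_2}(E')\,u^{b-1}/(b-1)!$, integrate, and sum over $b$.
With \eqref{trace}, this gives
\begin{equation}\label{deriv}
\frac{\partial^2}{\partial u\,\partial k}
\Bigl(s_1^{dk}A_d(1|k,0)\Bigr)\Big|_{k=0}
=\frac{\partial}{\partial s_1}A_d(1|0,0)_\tau=\sum_{n\le d}N_nP_n .
\end{equation}

Now set $s_1=-s_2$. Since $\sum_\Box h_\Box=n(\rho)+n(\rho')+d$,
Theorem~\ref{anti} gives
\[
s_1^{dk}A_d(1|k,0)=\sum_{\rho\vdash d}\Bigl(Q^{c(\rho)/2}\prod_{\Box\in\rho}
\frac{\sin(h_\Box u/2)}{h_\Box\sin(u/2)}\Bigr)^{k}.
\]
The coefficients of $u^b$ on the two sides are polynomials in $k$ that
agree at all integers, so we may differentiate in $k$. We have
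$\sum_\rho c(\rho)=0$, and by \eqref{hooks} hook length $n$ occurs $N_n$
times. Thus \eqref{deriv} becomes
\[
\sum_{n\le d}N_nP_n=\sum_{n\le d}N_n\cdot
\frac12\Bigl(n\cot\frac{nu}2-\cot\frac u2\Bigr).
\]
Since $N_d=d\neq0$, the theorem follows by induction on $d$.
\end{proof}

\appendix
\section{Combinatorics and Representation Theory}

A partition $\eta\vdash d$ has $\ell(\eta)$ parts $\eta_j$. The group
$\Aut\eta$ permutes equal parts, and $\z(\eta)=|\Aut\eta|\prod_j\eta_j$.
For $\rho\vdash d$ we write $\chi_\rho$ for the irreducible character of
$S_d$, $\dim\rho$ for its degree, $\rho'$ for the transposed partition and
$h_\Box$ for the hook length of a box. We put
$n(\rho)=\sum_j(j-1)\rho_j$. The content $c(\rho)=n(\rho')-n(\rho)$ is the
sum over all boxes of the column index minus the row index.

The standard facts on Schur functions used above are in
\cite[Chapter I]{Mac}. Section~\ref{special} needs two further identities.
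The first is the principal specialization: if $x_n=y^n/(1-Q^n)$ for all
$n$, then
\begin{equation}\label{principal}
\sigma_\rho=y^dQ^{n(\rho)}\prod_{\Box\in\rho}\frac1{1-Q^{h_\Box}} .
\end{equation}
The second is a known count of hooks \cite{Be}:
\begin{equation}\label{hooks}
\#\{(\rho,\Box):\rho\vdash d,\ \Box\in\rho,\ h_\Box=n\}
=n\sum_{\eta\vdash d}m_n(\eta).
\end{equation}
To see it, take the trace of $n\,x_n\,\partial/\partial x_n$ on symmetric
functions of degree $d$. The power sum basis gives the right side. In the
Schur basis, the Murnaghan--Nakayama rule shows that the diagonal entry at
$\rho$ counts the rim hooks of $\rho$ of size $n$. These correspond to the
boxes of hook length $n$.

\end{document}
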